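# Volume ratios determine the no-dimensional Helly bounds of every Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov proved that a no-dimensional Helly theorem holds in a Banach space $X$ if and only if $X^*$ has non-trivial type, and he bounded the error by type constants. We determine the optimal error in every Banach space, up to absolute constants in its value and in the size of the subfamilies. The answer is expressed through the volume ratios of finite-dimensional quotients of $X$. In particular, the Euclidean rate $k^{-1/2}$ holds if and only if these volume ratios are bounded.

## 1. Introduction

All spaces are real and non-zero. We write $B_X$ for the closed unit ball, $|\cdot|$ for volume in the appropriate dimension, and $\#$ for cardinality. The letters $c,C$ denote positive absolute constants.

For a finite family $\mathcal F$ of convex subsets of $X$, put
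$$f_{\mathcal F}(x)=\max_{K\in\mathcal F}\operatorname{dist}(x,K),\qquad \rho(\mathcal F)=\inf_{x\in X} f_{\mathcal F}(x).$$
Let $h_k(X)$ be the supremum of $\rho(\mathcal F)$ over the families in which any $k$ or fewer members have a common point in $B_X$. This is the optimal Helly approximation sequence of $X$.

For the colorful versions, consider finite families $\mathcal F_1,\dots,\mathcal F_k$ such that every transversal $K_1\in\mathcal F_1,\dots,K_k\in\mathcal F_k$ has a common point in $B_X$. Taking suprema over these, put
$$h_k^{\rm col}(X)=\sup\,\min_i\rho(\mathcal F_i),\qquad h_k^{\rm av}(X)=\sup\,\inf_x\frac1k\sum_i f_{\mathcal F_i}(x).$$
Clearly $h_k\le h_k^{\rm col}\le h_k^{\rm av}\le1$ and $h_1=1$. We also use the vector balancing constants of the dual space,
$$\beta_n=\sup_{u_1,\dots,u_n\in B_{X^*}}\ \min_{\sigma\in\{\pm1\}^n}\Big\|\sum_i\sigma_iu_i\Big\|.$$
They are non-decreasing in $n$.

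### Previous results

* Adiprasito, Bárány, Mustafa and Terpai [ABMT] proved $h_k\le k^{-1/2}$ in Euclidean spaces.
* Ivanov [I] proved $h_k^{\rm av}(X)\le 6T_p(X^*)k^{-1+1/p}$, where $T_p$ is the type $p$ constant. He also showed that $h_k(X)\to0$ exactly when $X^*$ has non-trivial type.
* Ivanov and Kadets [IK] replaced type by infratype:
$$h_k(X)\le \frac{3\,I_p(X^*)}{1-2^{-1+1/p}}\,k^{-1+1/p}.$$
For infinite-dimensional $X$ they proved $h_k(X)\ge k^{-1+1/p_0}$, where $p_0$ is the supremal type of $X^*$.
* The approximate Carathéodory theorem of Reis and Rothvoss [RR], combined with the duality argument of [I], gives $h_k(X)\le C\sum_{\ell\ge1}\beta_{2^\ell k}/(2^\ell k)$.

These results identify the exponent of decay. The bounds of [IK] have the same order when the supremal infratype is attained, with a ratio that depends on the space. In general, the known upper and lower bounds do not match.

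### New results

The volume ratio of an $n$-dimensional normed space $F$ is $\operatorname{vr}(F)=(|B_F|/|\mathcal E|)^{1/n}$, where $\mathcal E\subset B_F$ is the ellipsoid of maximal volume. Let $\operatorname{vr}_n(X)$ be the supremum of $\operatorname{vr}(F)$ over the $n$-dimensional quotients of $X$, and let it be $0$ if $n>\dim X$. Define also
$$M_n(X)=\sup\{|TB_X| : T\colon X\to\ell_\infty^n,\ \|T\|\le1\},\qquad v_n=M_n^{1/n},\qquad M_0=1.$$
Lemma 1 shows that $v_n\asymp\operatorname{vr}_n/\sqrt n$.

For $\varepsilon>0$, let $H_X(\varepsilon)$ be the least $k\ge1$ with $h_k(X)\le\varepsilon$. Let $d_X(\varepsilon)$ be the least $n\ge0$ maximizing $M_n(X)/\varepsilon^n$. Either quantity is $\infty$ if no such integer exists.

**Theorem A.** *Let $X$ be any Banach space.*

1. *Whenever $2\le 2k\le\dim X$,*
$$c\,h_{3k}(X)\ \le\ \frac{\operatorname{vr}_{2k}(X)^2}{\sqrt k\,\operatorname{vr}_k(X)}\ \le\ C\,h_k(X).$$
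2. *For all $\varepsilon>0$ and $0<\eta<1$, with $\Lambda=C^{1/\eta}$,*
$$(1-\eta)\,d_X(\Lambda\varepsilon)\ \le\ H_X(\varepsilon)\ \le\ (1+\eta)\,d_X(\varepsilon/\Lambda)+1.$$

If $X$ is finite-dimensional, then $d_X(\varepsilon)=\dim X$ for small $\varepsilon$. So part 2 extends the classical Helly number $\dim X+1$ to every scale and every space.

**Theorem B.** *For every Banach space $X$ and every $k\ge1$,*
$$h_k(X)\le 2e\,v_k(X)\le\min\Big\{\frac{23\operatorname{vr}_k(X)}{\sqrt k},\ \frac{93\,\beta_k}{k}\Big\},\qquad h_k^{\rm col}(X)\le 8e\,v_{\lceil k/2\rceil}(X).$$

Since $\beta_k\le I_p(X^*)k^{1/p}\le T_p(X^*)k^{1/p}$, this contains all the above upper bounds for $h_k$ up to an absolute constant. It removes the blow-up as $p\to1$ in the bound of [IK], and it replaces the series coming from [RR] by one term.

**Theorem C.** *Let $0<\alpha\le1/2$. The three quantities*
$$\sup_k k^\alpha h_k(X),\qquad \sup_k k^\alpha h_k^{\rm col}(X),\qquad \sup_k k^{\alpha-1/2}\operatorname{vr}_k(X)$$
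*agree up to absolute constants. They agree with $\sup_k k^\alpha h_k^{\rm av}(X)$ up to a factor $C/\alpha$.*

Thus, in both the plain and the colorful theorem of [I], the type hypothesis is replaced by a necessary and sufficient condition. We do not claim Theorem A for the colorful quantities.

The proof of the upper bounds shifts supporting half-spaces by independent random amounts. Volume then controls the probability that many boundary hyperplanes meet inside the ball. We combine this with the exchangeability argument of randomized linear programming [Cl, GW] and the extremal choice from Lovász's proof of the colorful Helly theorem. Volumes of coordinate projections and sections were used for related purposes in [RV, DNTT].

## 2. Preliminaries on volume

Write $\operatorname{pr}_I$ for the coordinate projection onto $\mathbb R^I$. Let $L\subset\mathbb R^n$ be a symmetric convex body. We use the Blaschke–Santaló inequality
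$$|L|\,|L^\circ|\le|B_2^n|^2\le(2\pi)^n/n!.\tag{1}$$
We also use the Rogers–Shephard and Brunn inequalities (see [Pi]): for $\#I=j$,
$$\binom nj^{-1}|\operatorname{pr}_IL|\,|L\cap\mathbb R^{I^c}|\ \le\ |L|\ \le\ |\operatorname{pr}_IL|\,|L\cap\mathbb R^{I^c}|.\tag{2}$$
If $T=(u_1,\dots,u_n)\colon X\to\ell_\infty^n$ has rank $n$ and $L=\overline{TB_X}$, then $L^\circ=\{a:\|\sum a_iu_i\|\le1\}$.

We need the rounding lemma of Lovász, Spencer and Vesztergombi [LSV]. For $u_1,\dots,u_n\in B_{X^*}$ and $a\in\mathbb R^n$, there is $a'\in\mathbb Z^n$ with
$$\|a-a'\|_\infty\le1,\qquad \Big\|\sum(a_i-a_i')u_i\Big\|\le\beta_n.\tag{3}$$
For dyadic $a$, one removes the binary digits starting from the last, and the digit $2^{-\ell}$ costs at most $2^{-\ell}\beta_n$. The general case follows by approximation.

**Lemma 1.** *The sequence $v_n$ is non-increasing, $v_1=2$, and*
$$\frac{\operatorname{vr}_n}{\sqrt n}\le v_n\le\sqrt{2\pi e}\,\frac{\operatorname{vr}_n}{\sqrt n},\qquad v_n\le\frac{2\pi e\,\beta_n}{n}.$$

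*Proof.* The Loomis–Whitney inequality gives $M_{n+1}^n\le M_n^{n+1}$, which is the monotonicity. The value of $v_1$ is clear.

A rank $n$ operator factors through an $n$-dimensional quotient, so $M_n(X)=\sup_FM_n(F)$ over these quotients. Put $F$ in John's position. Then $M_n(F)=\delta|B_F|$, where $\delta=\max\{|\det(u_1,\dots,u_n)|:u_i\in B_{F^*}\}$. Hadamard's inequality gives $\delta\le1$. John's theorem gives $\sum c_iu_i\otimes u_i=\mathrm{Id}$ with $u_i\in B_{F^*}$, $c_i>0$ and $\sum c_i=n$. By Cauchy–Binet, $1\le\delta^2n^n/n!\le\delta^2e^n$. The comparison with $\operatorname{vr}_n$ now follows from $2/\sqrt n\le|B_2^n|^{1/n}\le\sqrt{2\pi e/n}$.

Finally, let $L=\overline{TB_X}$ for a contraction $T$ of rank $n$. By (3), the integer translates of $\beta_nL^\circ$ cover $\mathbb R^n$, so $|L^\circ|\ge\beta_n^{-n}$. Apply (1). ∎

**Lemma 2.** *If $M_j(X)>0$, there is a closed subspace $X_0$ of codimension $j$ such that*
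$$M_\ell(X_0)\le2^{j+\ell}M_{j+\ell}(X)/M_j(X)\qquad\text{for all }\ell\ge0.$$

*Proof.* The cases $j=0$ and $\ell=0$ are trivial. Choose a contraction $T\colon X\to\ell_\infty^j$ with $|TB_X|\ge M_j(X)/2$, and let $X_0=\ker T$. Any contraction $U\colon X_0\to\ell_\infty^\ell$ extends to a contraction on $X$. Applying (2) to $\overline{(T,U)B_X}$ gives
$$|TB_X|\,|UB_{X_0}|\le\binom{j+\ell}{j}M_{j+\ell}(X)\le 2^{j+\ell-1}M_{j+\ell}(X).\qquad∎$$

## 3. The lower bound

Let $\operatorname{conv}_jS$ be the set of convex combinations of at most $j$ points of $S$. Put
$$\operatorname{car}_j=\sup\{\operatorname{dist}(0,\operatorname{conv}_jS): S\subset B_{X^*}\text{ finite},\ 0\in\operatorname{conv}S\}.$$

**Lemma 3.** *We have $\operatorname{car}_j\le h_j(X)$. Moreover, for $u_1,\dots,u_n\in B_{X^*}$ and $a\in B_1^n$, there is $a'\in B_1^n$ with at most $j$ non-zero coordinates such that $\|\sum(a_i-a_i')u_i\|\le2\operatorname{car}_j$.*

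*Proof.* Let $S$ be as in the definition, and let $0<r<\operatorname{dist}(0,\operatorname{conv}_jS)$. For non-empty $J\subset S$ with $\#J\le j$, the minimax theorem gives
$$\sup_{x\in B_X}\min_{u\in J}u(x)=\min_{u\in\operatorname{conv}J}\|u\|>r.$$
So any $j$ of the half-spaces $\{u\ge r\}$, $u\in S$, meet in $B_X$. Every $x\in X$ has $u(x)\le0$ for some $u\in S$, and is at distance at least $r$ from that half-space. Hence $h_j\ge r$.

For the second claim, put $p=\sum a_iu_i$ and apply the definition of $\operatorname{car}_j$ to $S=\{(\pm u_i-p)/2\}$. ∎

**Proposition 4.** *For $1\le j<n$,*
$$M_n\le\binom nj^2(2\pi\operatorname{car}_j)^{n-j}M_j.$$

*Proof.* Let $L=\overline{TB_X}$ for a contraction $T\colon X\to\ell_\infty^n$ of rank $n$, and put $\ell=n-j$. By Lemma 3,
$$B_1^n\subset\bigcup_{\#I=j}B_1^I\times\big(2\operatorname{car}_j\cdot\operatorname{pr}_{I^c}L^\circ\big).$$
Hence, for some $I$,
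$$\frac{2^n}{n!}\le\binom nj\frac{2^j}{j!}(2\operatorname{car}_j)^\ell\,|\operatorname{pr}_{I^c}L^\circ|,\quad\text{that is,}\quad 1\le\binom nj^2\ell!\,(\operatorname{car}_j)^\ell\,|\operatorname{pr}_{I^c}L^\circ|.$$
The polar of $\operatorname{pr}_{I^c}L^\circ$ in $\mathbb R^{I^c}$ is $L\cap\mathbb R^{I^c}$. So (1) gives $|L\cap\mathbb R^{I^c}|\le\binom nj^2(2\pi\operatorname{car}_j)^\ell$. Since $|\operatorname{pr}_IL|\le M_j$, inequality (2) finishes the proof. ∎

Taking $j=k$ and $n=2k$ gives
$$v_{2k}^2\le32\pi\,h_k\,v_k.\tag{4}$$

## 4. Randomly shifted constraints

Let $D$ be a non-empty compact convex subset of a finite-dimensional space. Fix coordinates and order the points lexicographically, so that every non-empty compact set has a largest point.

Let $(\Omega,\mu)$ be a finite probability space, and let $\phi_\omega$, $\omega\in\Omega$, be affine functions. Let $\mathcal I$ be a non-empty family of subsets of $\Omega$, closed under taking subsets, whose members have at most $R$ elements, where $R\ge1$.

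**Lemma 5.** *Let $n\ge1$ and $\kappa>0$. Assume the following.*

(i) *For each $A\in\mathcal I$, some $z\in D$ satisfies $\phi_\omega(z)\le0$ for all $\omega\in A$.*

(ii) *If $A\in\mathcal I$, $\#A<n$ and $t\in[0,\infty)^A$, then the largest point $z$ of $\{y\in D:\phi_\omega(y)\le t_\omega\text{ for all }\omega\in A\}$ satisfies*
$$\sum_{\omega:\ A\cup\{\omega\}\in\mathcal I}\mu(\omega)\,\phi_\omega(z)_+\ge\kappa.$$

*Let $\omega_1,\dots,\omega_n$ be independent with law $\mu$, and put $P=(\phi_{\omega_1},\dots,\phi_{\omega_n})$. Then*
$$\mathbb E|PD|\ge\Big(\frac{\kappa n}{2eR}\Big)^n.$$

*Proof.* Put $\lambda=2R/\kappa$. Choose an integer $N>n$ so large that $\tau=N/\lambda$ exceeds all values of all $\phi_\omega$ on $D$. Take independent pairs $(\omega_i,t_i)$, $i\in[N]$, each with law $\mu\otimes\mathrm{Unif}[0,\tau]$. Constraint $i$ is the inequality $\phi_{\omega_i}(z)\le t_i$.

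Call $J\subset[N]$ *admissible* if $\{\omega_i:i\in J\}\in\mathcal I$. For such $J$, let $z_J$ be the largest point of $D$ satisfying the constraints in $J$. It exists by (i). For $I\subset[N]$, let $\zeta(I)$ be the smallest of the points $z_J$ over admissible $J\subset I$. A *basis* of $I$ is an inclusion-minimal admissible $J\subset I$ with $z_J=\zeta(I)$.

In a basis $J$ the $\omega_i$ are distinct, because of two constraints with the same $\omega$ one is redundant. Hence $\#J\le R$.

Every constraint in a basis $J$ is tight at $z_J$. Indeed, by minimality $z_{J\setminus\{i\}}$ is larger than $z_J$. If constraint $i$ were not tight, a small step from $z_J$ towards $z_{J\setminus\{i\}}$ would give a larger point satisfying all constraints in $J$.

Call $i$ *pivotal* if $\zeta([N]\setminus\{i\})\ne\zeta([N])$. A pivotal index lies in every basis of $[N]$, so there are at most $R$ of them. By symmetry,
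$$\mathbb P(N\text{ is pivotal})\le R/N.\tag{5}$$

Let $G$ be the event that no $n$ of the first $N-1$ constraints are simultaneously tight at a point of $D$. Condition on the first $N-1$ pairs, and suppose that $G$ holds. Take a basis $J$ of $[N-1]$ and put $A=\{\omega_i:i\in J\}$. Then $\#A<n$.

If $A\cup\{\omega_N\}\in\mathcal I$ and $t_N<\phi_{\omega_N}(z_J)$, then $z_{J\cup\{N\}}$ is smaller than $z_J$, so $N$ is pivotal. By (ii), this has conditional probability at least $\kappa/\tau$. Comparing with (5) gives $\mathbb P(G)\le R\tau/(N\kappa)=1/2$.

On the other hand, constraints $1,\dots,n$ are simultaneously tight at a point of $D$ exactly when $(t_1,\dots,t_n)\in PD$. The union bound gives
$$\frac12\le\mathbb P(G^c)\le\binom Nn\frac{\mathbb E|PD|}{\tau^n}\le\frac{\lambda^n}{n!}\,\mathbb E|PD|.$$
Since $n!\ge2(n/e)^n$, the lemma follows. ∎

To apply the lemma we make two standard reductions.

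**Polytopes.** As in [I], choose a common point in $B_X$ for each subfamily or transversal in the hypothesis. Replace every set by the convex hull of the chosen points that it contains. The hypothesis is preserved, and $f_{\mathcal F}$ can only increase. So we may assume that all sets are polytopes in $B_E$ for a finite-dimensional subspace $E\subset X$.

**Duality.** Let $\mathcal F=(K_\omega)_{\omega\in\Omega}$ be such a family, with $\rho(\mathcal F)\ge r>0$. Then there are a probability measure $\mu$ on $\Omega$, functionals $u_\omega\in B_{X^*}$ and numbers $b_\omega$ such that
$$u_\omega\ge b_\omega\text{ on }K_\omega,\qquad\mathbb E_\mu u_\omega=0,\qquad\mathbb E_\mu b_\omega\ge r.\tag{6}$$
To see this, give $X^\Omega$ the maximum norm and let $\Delta$ be its diagonal. The convex set $\prod K_\omega-\Delta$ has distance at least $r$ from $0$. By Hahn–Banach, some functional $(g_\omega)$ with $\sum\|g_\omega\|=1$ is at least $r$ on this set. It must vanish on the subspace $\Delta$, so $\sum g_\omega=0$. Put $\mu(\omega)=\|g_\omega\|$, write $g_\omega=\mu(\omega)u_\omega$, and let $b_\omega=\min_{K_\omega}u_\omega$.

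**Proof of Theorem B.** Take $D=B_E$ and $\phi_\omega=b_\omega-u_\omega$. Then $|PD|\le M_n(X)$ always, and (i) follows from the intersection hypothesis. By (6), $\mathbb E_\mu\phi_\omega(z)_+\ge r$ for every $z$.

For $h_k$, let $\mathcal I$ consist of all sets of size at most $k$. Lemma 5 with $n=R=k$ and $\kappa=r$ gives $v_k\ge r/(2e)$. Thus $h_k\le2ev_k$. The bounds in terms of $\operatorname{vr}_k$ and $\beta_k$ follow from Lemma 1.

For $h_k^{\rm col}$, suppose that $\rho(\mathcal F_i)\ge r>0$ for every $i$, and apply (6) to each color. Let $\Omega$ be the disjoint union of the colors, $\mu$ the average of the $k$ measures, and $\mathcal I$ the family of partial transversals. Put $R=k$ and $n=\lceil k/2\rceil$. A set of size less than $n$ misses at least $k-n+1$ colors, so (ii) holds with $\kappa=r(k-n+1)/k$. Therefore
$$v_n\ge\frac{r\,n(k-n+1)}{2ek^2}\ge\frac r{8e}.\qquad∎$$

## 5. The sharp upper bound

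A small number of directions can make $v_k$ much larger than $h_k$. To prove Theorem A, we show that it suffices to control volumes on a subspace of small codimension. In this section $Q=[-1,1]^n$.

**Lemma 6.** *Every convex body $L\subset\mathbb R^n$ satisfies $\int_L\prod_i|y_i|^{-1/2}dy\le6^n|L|^{1/2}$.*

*Proof.* Steiner symmetrization in a coordinate direction preserves volume and does not decrease the integral. So we may assume that $L$ is invariant under all coordinate reflections.

Let $a$ maximize $\prod a_i$ on $L\cap[0,\infty)^n$. Then $2^n\prod a_i\le|L|$. The first-order condition at $a$ gives $\sum|y_i|/a_i\le n$ on $L$. So the integral is at most
$$e^{n/2}\prod_i\int_{\mathbb R}|y|^{-1/2}e^{-|y|/(2a_i)}dy=(8\pi e)^{n/2}\prod_ia_i^{1/2}\le(4\pi e)^{n/2}|L|^{1/2},$$
and $4\pi e<36$. ∎

**Lemma 7.** *Let $D$ be a symmetric convex body in a finite-dimensional space $W$. Let $W_0$ be a subspace of codimension $d$, where $1\le d\le n$, and put $D_0=D\cap W_0$. Let $P=(\phi_1,\dots,\phi_n)$, where the $\phi_i$ are independent random linear functionals taking finitely many values. Suppose that $0<\delta\le1$ and*
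$$\mathbb E|\phi_i(z)|\le1\quad(z\in D,\ i\in[n]),\qquad |PD_0+\delta Q|\le(8\delta)^n\ \text{ always}.$$
*Then $\mathbb E|PD|\le72^{3n}\delta^{n-d}$.*

*Proof.* Let $q\colon W\to W/W_0$ be the quotient map.

*Step 1: a covering.* For any symmetric convex body $D'\subset D$, the set $D$ is covered by at most $3^d|qD|/|qD'|$ translates of $D'+3D_0$.

Indeed, take a maximal collection of points $z_a\in D$ with $q(z_a-z_b)\notin qD'$ for $a\ne b$. The sets $qz_a+\frac12qD'$ are disjoint and lie in $\frac32qD$, which bounds their number. For each $z\in D$ there are an index $a$ and a point $z'\in D'$ with $q(z-z_a)=qz'$. Then $z-z_a-z'\in3D_0$.

*Step 2: two volume bounds.* Fix $P$, and put
$$D_P=D\cap P^{-1}Q,\qquad\theta=|qD_P|/|qD|>0,\qquad L=PD+Q.$$
Step 1 with $D'=\delta D_P$ gives
$$|PD|\le(3/\delta)^d\,\theta^{-1}|\delta Q+3PD_0|\le72^n\delta^{n-d}/\theta.\tag{7}$$
Since $2Q+3PD_0\subset(3/\delta)(\delta Q+PD_0)$, Step 1 with $D'=D_P$ gives
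$$|L|\le3^d\theta^{-1}|2Q+3PD_0|\le72^n/\theta.\tag{8}$$

*Step 3: the mean of $1/\theta$.* Let $Z$ be a random point of $D$ such that $qZ$ is uniform on $qD$. For example, lift a uniform point of $qD$ to the point of least Euclidean norm in its fiber in $D$. Let $\xi$ be uniform on $Q$, with $P,Z,\xi$ independent. Put $Y=PZ+\xi\in L$ and $\Pi=\prod_i|Y_i|$.

Fix $P$ and $y\in\mathbb R^n$. Any two points of $D\cap P^{-1}(y+Q)$ differ by an element of $2D_P$. Hence $\mathbb P(PZ\in y+Q\mid P)\le2^d\theta$. So the conditional density of $Y$ is at most $2^{d-n}\theta\le\theta$. Lemma 6 and (8) give
$$\mathbb E(\Pi^{-1/2}\mid P)\le\theta\,6^n|L|^{1/2}\le\big((36\cdot72)^n\theta\big)^{1/2}.$$
By Jensen's inequality, $\mathbb E(\Pi\mid P)\ge(36\cdot72)^{-n}/\theta$.

Conditioning on $Z$ and $\xi$ instead, independence of the $\phi_i$ gives $\mathbb E\Pi\le2^n$. Therefore $\mathbb E\theta^{-1}\le72^{2n}$. Now take expectations in (7). ∎

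**Proposition 8.** *Let $X_0\subset X$ be a closed subspace of codimension at most $j$. Suppose that $\varepsilon>0$ and $M_\ell(X_0)\le2^{j+\ell}\varepsilon^\ell$ for all $\ell\ge0$. Then, with $C_0=4e\cdot72^3$,*
$$h_m(X)\le C_0^{(m+1)/(m-j)}\,\varepsilon\qquad\text{for all }m>j.$$

*Proof.* Let $(K_\omega)$ be a family of polytopes in $B_E$, any $m$ or fewer of which intersect, with $r=\rho(\mathcal F)$. We may assume $r>\varepsilon$. Take $\mu,u_\omega,b_\omega$ from (6), and put $n=m+1$. On $W=\mathbb R\times E$ define
$$\phi_\omega(s,x)=\frac{sb_\omega-u_\omega(x)}{r},\qquad D=\{(s,x):\ \|x\|\le1,\ \mathbb E_\mu|\phi_\omega(s,x)|\le1\}.$$
By (6),
$$\mathbb E_\mu\phi_\omega(s,x)=\gamma s\quad\text{for a constant }\gamma\ge1.\tag{9}$$
So $|s|\le1$ on $D$, and $D$ is a symmetric convex body. We estimate $\mathbb E|PD|$ from both sides.

*Lower estimate.* We apply Lemma 5 with $s$ as the first coordinate, $R=n$, and $\mathcal I$ the family of all sets of size at most $n$. Condition (i) holds with $z=0$.

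Let $z=(s,x)$ be a point as in (ii). Then $s\ge0$, because $0$ is feasible. Since $\#A\le m$, there is $x_A\in B_E$ lying in $K_\omega$ for all $\omega\in A$. For these $\omega$ we have $\phi_\omega(1,x_A)\le0\le t_\omega$.

We claim that $\mathbb E_\mu|\phi_\omega(z)|=1$. Otherwise $s<1$ by (9). A small step from $z$ towards $(1,x_A)$ would then stay in $D$, preserve the constraints and increase $s$, which is impossible. Consequently
$$\mathbb E_\mu\phi_\omega(z)_+=\tfrac12\big(\mathbb E_\mu|\phi_\omega(z)|+\mathbb E_\mu\phi_\omega(z)\big)\ge\tfrac12.$$
So (ii) holds with $\kappa=1/2$, and $\mathbb E|PD|\ge(4e)^{-n}$.

*Upper estimate.* Let $W_0=\{0\}\times(E\cap X_0)$. Its codimension $d$ satisfies $1\le d\le j+1$. Put $D_0=D\cap W_0$ and $\delta=\varepsilon/r<1$. Every $\ell$-dimensional coordinate projection of $PD_0$ has volume at most $r^{-\ell}M_\ell(X_0)\le2^{j+\ell}\delta^\ell$. Adding the $n$ segments $[-\delta,\delta]e_i$ one at a time gives
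$$|PD_0+\delta Q|=\sum_{I\subset[n]}|\operatorname{pr}_IPD_0|\,(2\delta)^{n-\#I}\le2^j(4\delta)^n\le(8\delta)^n.$$
By Lemma 7, $\mathbb E|PD|\le72^{3n}\delta^{n-d}\le72^{3n}\delta^{m-j}$.

Together, the two estimates give $(r/\varepsilon)^{m-j}\le C_0^{m+1}$. ∎

**Proof of Theorem A, part 1.** Put $w=v_{2k}^2/v_k=(M_{2k}/M_k)^{1/k}>0$. By Lemma 1, $w$ agrees with the middle expression up to absolute constants. By (4), $w\le32\pi h_k$.

For the other inequality, put $\varepsilon=4w$. Lemma 2 gives a subspace $X_1$ of codimension $k$ with $v_k(X_1)\le\varepsilon$. By monotonicity, $M_n(X_1)/\varepsilon^n\le1$ for all $n\ge k$. This ratio equals $1$ at $n=0$, so it attains its maximum at some $i<k$.

Lemma 2, applied in $X_1$, gives $X_0\subset X_1$ of codimension $i$ with $M_\ell(X_0)\le2^{i+\ell}\varepsilon^\ell$ for all $\ell$. Proposition 8 with $j=2k$ and $m=3k$ yields $h_{3k}\le4C_0^4w$. ∎

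**Proof of Theorem A, part 2.** Put $\Lambda=C_0^{3/\eta}$.

Suppose that $j=d_X(\varepsilon/\Lambda)$ is finite. By Lemma 2 and the maximality at $j$, the hypothesis of Proposition 8 holds with $\varepsilon/\Lambda$ in place of $\varepsilon$. Let $m=\lfloor(1+\eta)j\rfloor+1$. Then $m-j\ge\max(1,\eta j)$, so $(m+1)/(m-j)\le2+1/\eta\le3/\eta$. Hence $h_m\le\varepsilon$, which is the upper bound.

Suppose that $k=H_X(\varepsilon)$ is finite. For $n\ge k/(1-\eta)$ we have $n\le(n-k)/\eta$. So Lemma 3 and Proposition 4 give
$$M_n\le4^n(2\pi\varepsilon)^{n-k}M_k\le(\Lambda\varepsilon)^{n-k}M_k.$$
Thus $M_n/(\Lambda\varepsilon)^n$ attains its maximum at an index below $k/(1-\eta)$, which is the lower bound. ∎

**Remark.** The lower bounds were proved for $\operatorname{car}_k$, and $\operatorname{car}_k\le h_k$. So Theorem A also holds with $\operatorname{car}_k$ in place of $h_k$. It therefore determines the optimal error in the approximate Carathéodory theorem in $X^*$ when arbitrary convex weights are allowed.

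## 6. Power rates: proof of Theorem C

By Theorem B and Lemma 1, the first two quantities are at most a constant times the third.

Conversely, suppose that $A=\sup_kk^\alpha h_k$ is finite. Note that $A\ge h_1=1$. Put $B=64\pi A$, so that $v_1\le B$. If $v_k\le Bk^{-\alpha}$, then (4) gives
$$v_{2k}\le Bk^{-\alpha}/\sqrt2\le B(2k)^{-\alpha}.$$
By induction over powers of two and monotonicity, $v_k\le\sqrt2Bk^{-\alpha}$ for all $k$. With Lemma 1, this proves the first assertion.

It remains to prove $h_k^{\rm av}\le CAk^{-\alpha}/\alpha$. We use the pigeonhole partial coloring method (see [Sp]), dyadic rounding [LSV, RR], and the duality argument of [I].

*Step 1: $\beta_n\le CAn^{1-\alpha}$.* Let $\delta>0$ be a small absolute constant. For $n<1/\delta$ the claim follows from $\beta_n\le n$. Otherwise put $j=\lfloor\delta n\rfloor$ and fix $u_1,\dots,u_n\in B_{X^*}$.

Given $\sigma\in\{\pm1\}^n$, apply Lemma 3 to $\sigma/n$. Multiply the resulting vector by $100n$ and round it on its support using (3). This gives $a\in\mathbb Z^n$ with at most $j$ non-zero coordinates, with $\|a\|_1\le101n$, and with
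$$\Big\|\sum_i(\sigma_i-a_i/100)u_i\Big\|\le2nh_j+\beta_n/100.$$
There are at most $2^j\binom{102n}{j}^2$ possible vectors $a$. This is less than $e^{n/8}$ if $\delta$ is small enough. By Hoeffding's inequality, a Hamming ball of radius $n/4$ has at most $2^ne^{-n/8}$ points. So two sign vectors with the same $a$ differ in more than $n/4$ coordinates.

Half their difference gives a signed sum of more than $n/4$ of the $u_i$, of norm at most $2nh_j+\beta_n/100$. Signing the remaining vectors optimally yields
$$0.99\,\beta_n\le\beta_{\lfloor3n/4\rfloor}+C'An^{1-\alpha}$$
with $C'$ absolute. Since $(3/4)^{1-\alpha}<0.87$, the claim follows by induction.

*Step 2: colorful rounding.* Let $S_1,\dots,S_k\subset B_{X^*}$ be finite, and let $a_i\in\operatorname{conv}S_i$. We claim that there are $u_i\in S_i$ with
$$\Big\|\sum_i(u_i-a_i)\Big\|\le\Gamma:=\sum_{\ell\ge0}2^{-\ell}\beta_{2^\ell k}.$$
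By Step 1, $\Gamma\le CAk^{1-\alpha}/\alpha$.

By approximation, assume that all convex coefficients are multiples of $2^{-\ell-1}$ for some $\ell\ge0$. In each color, the number of odd multiples is even and at most $2^{\ell+1}$. Pair the corresponding vectors within each color, and balance the at most $2^\ell k$ differences, each of norm at most $2$. Move mass $2^{-\ell-1}$ within each pair according to its sign. All coefficients become multiples of $2^{-\ell}$, and the total changes by at most $2^{-\ell}\beta_{2^\ell k}$. Iterating down to $\ell=0$ proves the claim.

*Step 3: duality.* Reduce to polytopes in $B_E$, and let $x_0$ minimize $\sum_if_{\mathcal F_i}$ on $E$. Then $\|x_0\|\le2$, because $f_{\mathcal F_i}(0)\le1$ and $f_{\mathcal F_i}(x)\ge\|x\|-1$.

The subdifferential rules for sums and maxima give finite sets $S_i\subset B_{E^*}$ and points $a_i\in\operatorname{conv}S_i$ with $\sum a_i=0$. Each $u\in S_i$ is a subgradient at $x_0$ of the distance to a farthest set $K\in\mathcal F_i$. Thus $u(x_0-y)\ge f_{\mathcal F_i}(x_0)$ for all $y\in K$.

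Extend the functionals to $X$, apply Step 2, and restrict back to $E$. We obtain $u_i\in S_i$ with $\|\sum u_i\|_{E^*}\le\Gamma$. The corresponding transversal has a common point $y\in B_E$, and
$$\sum_if_{\mathcal F_i}(x_0)\le\sum_iu_i(x_0-y)\le3\Gamma.$$
Dividing by $k$ completes the proof. ∎

## 7. Examples

**The Euclidean rate.** By Theorem C, $h_k(X)=O(k^{-1/2})$ if and only if the finite-dimensional quotients of $X$ have uniformly bounded volume ratio. By a theorem of Pajor [Pa], this condition means that $X^*$ has weak type 2.

The condition holds for the 2-convexified Tsirelson space, which is a weak Hilbert space not isomorphic to $\ell_2$ [Pi]. The dual of this space does not have infratype 2. Indeed, the basis is unconditional and $\|x\|\le\|x\|_2$, so infratype 2 of the dual would force the reverse inequality up to a constant. Thus the hypotheses of [I] and [IK] are not necessary for the Euclidean rate.

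**A polynomial gain over the earlier bounds.** Let $X=\ell_\infty^n\oplus_2\ell_2$. Then $\beta_k\ge n$ for $k\ge n$. So at $k=2n$ the type, infratype and series bounds are all at least a positive absolute constant. On the other hand,
$$M_\ell(\ell_2)=|B_2^\ell|\le e^{n/2}\int_{\mathbb R^\ell}e^{-n\|y\|_2^2/2}dy\le2^{n+\ell}(2/\sqrt n)^\ell.$$
Proposition 8 therefore gives $h_{2n}(X)\le C/\sqrt n$.

**The space $\ell_1^n$.** Put $g(k)=\min\{1,\sqrt{\log(2n/k)/k}\}$. Then
$$h_k(\ell_1^n)\asymp h_k^{\rm col}(\ell_1^n)\asymp g(k)\qquad(1\le k\le n/2).$$
The upper bound for $h_k$ also follows from [RR], and examples showing that a logarithm is needed appear in [IK]. The bound $\sqrt{\log n/k}$, conjectured in [I] to be optimal, is thus optimal for $\log n\le k\le n^{1-\delta}$ with $\delta>0$ fixed. It is not optimal for $k=n^{1-o(1)}$.

By Theorem B and (4), it suffices to show that $v_k(\ell_1^n)\asymp g(k)$ for $k\le n$. Here $M_k$ is the largest volume of the absolute convex hull of $n$ points of $[-1,1]^k$. By [CP, Gl], the absolute convex hull of $n\ge k$ points of $B_2^k$ has volume at most $(C\sqrt{\log(2n/k)}/k)^k$. Together with $v_k\le2$, this gives $v_k\le Cg(k)$.

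For the converse, put $b=\min\{k,\lfloor\log_2(2n/k)\rfloor\}$ and $a=\lceil k/b\rceil$. The unit ball of $\ell_1^a(\ell_\infty^b)$ has $a2^{b-1}\le n$ pairs of opposite vertices. Its volume is $(2^bb!)^a/(ab)!\ge(2/a)^{ab}$. The $a\times a$ matrix $U_{st}=\cos(2\pi st/a-\pi/4)$ satisfies $UU^{\mathsf T}=(a/2)\mathrm{Id}$, and $U\otimes\mathrm{Id}_b$ maps these vertices into $[-1,1]^{ab}$. Hence
$$v_k\ge v_{ab}\ge\sqrt{2/a}\ge\sqrt{b/k}\ge c\,g(k).$$

## References

[ABMT] K. Adiprasito, I. Bárány, N. H. Mustafa, T. Terpai, Theorems of Carathéodory, Helly, and Tverberg without dimension, *Discrete Comput. Geom.* 64 (2020).

[CP] B. Carl, A. Pajor, Gelfand numbers of operators with values in a Hilbert space, *Invent. Math.* 94 (1988).

[Cl] K. L. Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small, *J. ACM* 42 (1995).

[DNTT] D. Dadush, A. Nikolov, K. Talwar, N. Tomczak-Jaegermann, Balancing vectors in any norm, *FOCS* 2018.

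[GW] B. Gärtner, E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization, *Discrete Comput. Geom.* 25 (2001).

[Gl] E. D. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, *Math. USSR-Sb.* 64 (1989).

[I] G. Ivanov, On Banach spaces with the Helly approximation property, arXiv:2603.22743.

[IK] G. Ivanov, V. Kadets, Optimality of no-dimensional bounds in Banach spaces, arXiv:2607.04093.

[LSV] L. Lovász, J. Spencer, K. Vesztergombi, Discrepancy of set-systems and matrices, *European J. Combin.* 7 (1986).

[Pa] A. Pajor, Quotient volumique et espaces de Banach de type 2 faible, *Israel J. Math.* 57 (1987).

[Pi] G. Pisier, *The Volume of Convex Bodies and Banach Space Geometry*, Cambridge University Press, 1989.

[RR] V. Reis, T. Rothvoss, Approximate Carathéodory bounds via discrepancy theory, arXiv:2207.03614.

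[RV] M. Rudelson, R. Vershynin, Combinatorics of random processes and sections of convex bodies, *Ann. of Math.* 164 (2006).

[Sp] J. Spencer, Six standard deviations suffice, *Trans. Amer. Math. Soc.* 289 (1985).
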